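\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{MAP Estimators and Onsager-Machlup Minimisers:\\
A Short Proof by Recentring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a probability measure with density proportional to $\exp(-\Phi)$
with respect to a centred Gaussian measure on a separable Banach space.
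Dashti, Law, Stuart and Voss stated that its \emph{maximum a posteriori}
(MAP) estimators exist, arise as limits of the centres of most probable small
balls, and are exactly the minimisers of the Onsager-Machlup functional.
Lambley gave the first proof valid in every separable Banach space. We give a
shorter proof, under hypotheses no stronger than Lambley's. The Gaussian
barycentre of a ball always lies in the Cameron-Martin space, and Jensen's
inequality bounds the mass of the ball in terms of the norm of this point.
The theorem then follows from one compactness argument. When $\Phi$ is
Lipschitz on bounded sets, the same estimate gives the sharp order of
convergence in the radius.
\end{abstract}

\section{Introduction}

This note concerns the most likely points of a probability measure $\mu$ on a
separable Banach space $(X,\|\cdot\|_X)$. The measure is specified through a
centred Gaussian measure $\mu_0$ and a potential $\Phi\colon X\to\R$ by
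\begin{equation}\label{e:mu}
  \frac{\ud\mu}{\ud\mu_0}(u)=\frac1Z\,\e^{-\Phi(u)},
  \qquad Z=\int_X\e^{-\Phi}\,\ud\mu_0 .
\end{equation}
Posterior distributions in Bayesian inverse problems and laws of conditioned
diffusions are typical examples. Dashti, Law, Stuart and Voss \cite{DLSV13}
call a point a MAP estimator if small balls around it carry, asymptotically,
as much mass as any ball of the same radius. Their main result
\cite[Theorem~3.5 and Corollary~3.10]{DLSV13} says that such points exist and
are the minimisers of
\begin{equation}\label{e:I}
  I(u)=\begin{cases}
    \Phi(u)+\frac12\|u\|_E^2, & u\in E,\\
    +\infty, & u\in X\setminus E,
  \end{cases}
\end{equation}
where $E$ is the Cameron-Martin space of $\mu_0$. Our purpose is to give a
short proof of this result.

The idea can be seen when $\mu_0$ is the standard Gaussian measure on $\R^d$.
Let $A$ be a ball and let $b$ be the mean of $\mu_0$ conditioned on $A$.
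Jensen's inequality gives
\[
  \mu_0(A-b)=\int_A\e^{\langle b,u\rangle-\frac12|b|^2}\,\mu_0(\ud u)
  \;\ge\;\e^{\frac12|b|^2}\mu_0(A).
\]
Among balls of equal radius the one centred at the origin has the largest
Gaussian mass. Hence $A$ has at most $\e^{-|b|^2/2}$ times that mass.

The dimension plays no part in this computation. In infinite dimensions the
obstacle is that $E$ is a null set: neither the centre of a ball nor a
typical point of it need have finite Cameron-Martin norm. The barycentre $b$,
however, always does, and it is within one radius of the centre. We therefore
replace the centres of most probable balls by their barycentres, and treat
these as one treats a minimising sequence in the calculus of variations.

The remaining sections are arranged as follows:
\begin{itemize}
\item section~\ref{s:setup} states the hypotheses and the textbook facts
  about Gaussian measures that we use;
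\item section~\ref{s:MAP} contains the theorem and its complete proof;
\item section~\ref{s:rate}, which is not needed for that proof, derives a
  rate of convergence for Lipschitz potentials.
\end{itemize}

We end the introduction by describing earlier work. The argument in
\cite{DLSV13} has gaps, which are listed in \cite{KW23}. Complete proofs were
given for Hilbert spaces by Kretschmann \cite{Kre23}, and for Hilbert spaces
and diagonal priors on $\ell^p$ by Klebanov and Wacker \cite{KW23}. The
general case is due to Lambley \cite{Lam23}. That paper is the closest to
ours and contains the simplest earlier proof known to us; it is still the
reference given for the result in \cite{LST26}.

Lambley's proof rests on an upper bound for shifted balls
\cite[Proposition~3.1]{Lam23}, taken from \cite[Proposition~11.19]{GvdV17};
see also \cite{KLL94}. To obtain it one shifts by the point of least $E$-norm
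in the ball. The variational inequality for this point concerns only elements
of $E$, and must then be transferred to $\mu_0$-almost every point of the
ball. The proof goes on to quote the Onsager-Machlup limit for $\mu_0$, to
show that points outside $E$ are negligible, and to identify the weak modes
by means of \cite{AKLS22}. It then shows that asymptotically maximising
families have limit points, that these are MAP estimators, and that all weak
modes are MAP estimators as soon as one is.

Shifting by the barycentre removes the constrained minimisation and the
transfer step, since Jensen's inequality needs only the mean of the exponent
and no pointwise bound on it. The same inequality gives the matching lower
bound, so the Onsager-Machlup limit is proved along the way. The later steps
are replaced by a single lemma, Lemma~\ref{l:compact}, which is applied once
to constant sequences and once to maximising ones.

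Several ingredients are borrowed. In $\R^d$, the Jensen computation displayed
above appears in work of Dadush, Garg, Lovett and Nikolov on vector balancing
\cite[Lemma~36]{DGLN16}. For symmetric sets it is the classical lower bound
for shifted balls, which goes back to Borell \cite{Bor77}. Asymptotic
maximisers were introduced in this problem in \cite{KW23}, and their
compactness is obtained from the embedding of $E$ in $X$ in \cite{Lam23}.
Our last step is the usual argument for convergence of minima under
$\Gamma$-convergence \cite{DM93}, written out in full. What we add is the use
of the barycentre as a substitute in $E$ for the centre of a ball, and the
resulting reduction of the proof.

\section{Set-up}\label{s:setup}

Let $X$ be a real separable Banach space and $\mu_0$ a centred, possibly
degenerate, Gaussian measure on $X$. We write $B^\delta(z)$ for the open ball
in $X$ with centre $z$ and radius $\delta>0$, and put
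\[
  J^\delta(z)=\mu\bigl(B^\delta(z)\bigr),\qquad
  J_0^\delta(z)=\mu_0\bigl(B^\delta(z)\bigr).
\]

\begin{assumption}\label{a:Phi}
The potential $\Phi\colon X\to\R$ has the following properties:
\begin{itemize}
\item[(i)] to each $\eps>0$ there corresponds $M\in\R$ with
  $\Phi\ge M-\eps\|\cdot\|_X^2$ on $X$;
\item[(ii)] $\Phi$ is continuous.
\end{itemize}
\end{assumption}

These are the conditions on $\Phi$ in \cite{Lam23}. They follow from those of
\cite[Theorem~3.5]{DLSV13}, where $\Phi$ is bounded below and Lipschitz on
bounded sets.

Let $\cH$ be the closure of $X^*$ in $L^2(\mu_0)$. The Cameron-Martin space
$E$ consists of those $h\in X$ for which some $\hat h\in\cH$ satisfies
\begin{equation}\label{e:E}
  f(h)=\int_X f\,\hat h\,\ud\mu_0\qquad\text{for all }f\in X^*.
\end{equation}
It is a Hilbert space under $\langle h,k\rangle_E=\int\hat h\,\hat
k\,\ud\mu_0$; see \cite[Section~2.4 and Theorem~3.2.3]{Bog98}. We use four
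standard facts, all of which are also used in \cite{DLSV13,Lam23}.
\begin{itemize}
\item \emph{Fernique's theorem} \cite[Theorem~2.8.5]{Bog98}. For some
  $\alpha>0$ the function $\exp(\alpha\|\cdot\|_X^2)$ is $\mu_0$-integrable.
\item \emph{The Cameron-Martin formula} \cite[Corollary~2.4.3]{Bog98}. For
  $h\in E$ and Borel sets $A\subset X$,
  \[
    \mu_0(A-h)=\int_A\exp\bigl(\hat h-\tfrac12\|h\|_E^2\bigr)\,\ud\mu_0 .
  \]
\item \emph{Anderson's inequality} \cite[Theorem~2.8.10]{Bog98}. For all
  $z\in X$ and $\delta>0$, $J_0^\delta(z)\le J_0^\delta(0)$.
\item \emph{Compact embedding} \cite[Corollary~3.2.4]{Bog98}. The inclusion
  of $E$ in $X$ is compact. We fix $\kappa>0$ such that
  $\|h\|_X\le\kappa\|h\|_E$ for all $h\in E$.
\end{itemize}
Fernique's theorem and Assumption~\ref{a:Phi}(i) give $0<Z<\infty$, so
\eqref{e:mu} defines a probability measure. Countably many balls of radius
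$\delta$ cover $X$, so one of them has positive $\mu_0$-mass, and Anderson's
inequality gives $J_0^\delta(0)>0$.

\section{MAP estimators and the Onsager-Machlup functional}\label{s:MAP}

We prove two theorems in this section. Theorem~\ref{t:OM} identifies $I$ as
the Onsager-Machlup functional of $\mu$. Theorem~\ref{t:MAP}, the main
result, compares each small ball with the most probable ones, and
Corollary~\ref{c:MAP} reads off the characterisation of MAP estimators.

\begin{definition}\label{d:MAP}
Let $S^\delta=\sup_{z\in X}J^\delta(z)$. A point $z\in X$ is a \emph{MAP
estimator} for $\mu$ if $J^\delta(z)/S^\delta\to1$ as $\delta\to0$.
\end{definition}

In \cite{DLSV13} the denominator is written as $J^\delta(z^\delta)$, where a
maximiser $z^\delta$ of $J^\delta$ is taken as given. Maximisers can fail to
exist for measures that are absolutely continuous with respect to a Gaussian
\cite{Sch23}. As in \cite{KW23,Lam23}, we therefore use the supremum and
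allow approximate maximisers. Exact ones, whenever they exist, are a special
case.

It is convenient to work with
\[
  I^\delta(z)=-\log\frac{Z\,J^\delta(z)}{J_0^\delta(0)}\in(-\infty,+\infty],
  \qquad m^\delta=\inf_{z\in X}I^\delta(z).
\]
Since $0<S^\delta\le1$, the number $m^\delta$ is finite, and
\begin{equation}\label{e:ratio}
  J^\delta(z)/S^\delta=\exp\bigl(m^\delta-I^\delta(z)\bigr).
\end{equation}

\begin{theorem}\label{t:OM}
Under Assumption~\ref{a:Phi}, $\lim_{\delta\to0}I^\delta(z)=I(z)$ for every
$z\in X$. In particular,
$J^\delta(z_1)/J^\delta(z_2)\to\exp\bigl(I(z_2)-I(z_1)\bigr)$ for all
$z_1\in X$ and $z_2\in E$.
\end{theorem}

\begin{theorem}\label{t:MAP}
Let Assumption~\ref{a:Phi} hold. Let $\delta_n\to0$, and let $z_n\in X$
satisfy $J^{\delta_n}(z_n)/S^{\delta_n}\to1$; for instance, $z_n$ may be any
maximiser of $J^{\delta_n}$.
\begin{itemize}
\item[i)] Some subsequence of $(z_n)$ converges strongly in $X$ to a point
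  of $E$.
\item[ii)] Every limit point of $(z_n)$ minimises $I$ and is a MAP estimator.
\item[iii)] For every $z\in X$,
  \begin{equation}\label{e:main}
    \lim_{\delta\to0}\frac{J^\delta(z)}{S^\delta}
    =\exp\bigl(\min I-I(z)\bigr).
  \end{equation}
\end{itemize}
\end{theorem}

The proofs follow three lemmas. For a Borel set $A$ with $\mu_0(A)>0$, the
\emph{barycentre} of $A$ is the Bochner integral
$\mu_0(A)^{-1}\int_Au\,\mu_0(\ud u)$, which exists by Fernique's theorem.

\begin{lemma}\label{l:shift}
Let $A\subset X$ be a Borel set with $\mu_0(A)>0$ and barycentre $b$. Then
$b\in E$, and
\[
  \mu_0(A-h)\ge\mu_0(A)\exp\bigl(\langle h,b\rangle_E-\tfrac12\|h\|_E^2\bigr)
  \qquad\text{for all }h\in E.
\]
\end{lemma}

\begin{proof}
Let $\nu=\mu_0(\,\cdot\mid A)$, and let $g$ be the orthogonal projection of
its density $\mathbf 1_A/\mu_0(A)\in L^2(\mu_0)$ onto $\cH$. Then
$\int k\,\ud\nu=\int kg\,\ud\mu_0$ for all $k\in\cH$. Taking $k=f\in X^*$
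gives $f(b)=\int fg\,\ud\mu_0$, so $b\in E$ and $\hat b=g$ by \eqref{e:E}.
Taking $k=\hat h$ then gives $\int\hat h\,\ud\nu=\langle h,b\rangle_E$. By
the Cameron-Martin formula and Jensen's inequality,
\[
  \frac{\mu_0(A-h)}{\mu_0(A)}
  =\int\exp\bigl(\hat h-\tfrac12\|h\|_E^2\bigr)\,\ud\nu
  \ge\exp\bigl(\langle h,b\rangle_E-\tfrac12\|h\|_E^2\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:ball}
Let Assumption~\ref{a:Phi} hold and let $\delta>0$. If $z\in E$, then
\begin{equation}\label{e:upper}
  I^\delta(z)\le\sup_{B^\delta(z)}\Phi+\tfrac12\|z\|_E^2 .
\end{equation}
If $z\in X$ and $I^\delta(z)<\infty$, then the barycentre $b\in E$ of
$B^\delta(z)$ satisfies $\|b-z\|_X\le\delta$ and
\begin{equation}\label{e:lower}
  I^\delta(z)\ge\inf_{B^\delta(z)}\Phi+\tfrac12\|b\|_E^2 .
\end{equation}
\end{lemma}

\begin{proof}
The ball $B^\delta(0)$ has barycentre $0$ by symmetry. For $z\in E$,
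Lemma~\ref{l:shift} with $A=B^\delta(0)$ and $h=-z$ therefore gives
\[
  J_0^\delta(z)\ge\e^{-\frac12\|z\|_E^2}J_0^\delta(0).
\]
If $I^\delta(z)<\infty$, then $J_0^\delta(z)>0$, so $b$ is defined, and
$\|b-z\|_X\le\delta$ because $b-z$ is an average of vectors of norm less
than $\delta$. Lemma~\ref{l:shift} with $A=B^\delta(z)$ and $h=b$, followed
by Anderson's inequality, gives
\[
  J_0^\delta(z)\le\e^{-\frac12\|b\|_E^2}J_0^\delta(z-b)
  \le\e^{-\frac12\|b\|_E^2}J_0^\delta(0).
\]
Both claims follow on bounding $\Phi$ by its supremum or its infimum in
$ZJ^\delta(z)=\int_{B^\delta(z)}\e^{-\Phi}\,\ud\mu_0$.
\end{proof}

\begin{lemma}\label{l:compact}
Let Assumption~\ref{a:Phi} hold. Suppose that $\delta_n\to0$, $z_n\in X$ and
$c:=\liminf_nI^{\delta_n}(z_n)<\infty$. Then a subsequence of $(z_n)$
converges in $X$ to a point $\bar z\in E$ with $I(\bar z)\le c$.
\end{lemma}

\begin{proof}
Let $\delta\le1$, and let $z$ and $b$ be as in \eqref{e:lower}. Every
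$u\in B^\delta(z)$ satisfies $\|u\|_X\le\kappa\|b\|_E+2$, hence
$\|u\|_X^2\le2\kappa^2\|b\|_E^2+8$. Assumption~\ref{a:Phi}(i) with
$\eps=1/(8\kappa^2)$ turns \eqref{e:lower} into
\begin{equation}\label{e:coercive}
  I^\delta(z)\ge\tfrac14\|b\|_E^2-C,\qquad C=\kappa^{-2}-M .
\end{equation}

Pass to a subsequence along which $\delta_n\le1$ and $I^{\delta_n}(z_n)$ is
finite and tends to $c$. By \eqref{e:coercive}, the barycentres $b_n$ of the
balls $B^{\delta_n}(z_n)$ are bounded in $E$. Along a further subsequence
they converge to some $\bar z$ weakly in $E$, and so strongly in $X$ by the
compact embedding. Since $\|z_n-b_n\|_X\le\delta_n$, we also have
$z_n\to\bar z$ in $X$. By continuity, the infimum of $\Phi$ over
$B^{\delta_n}(z_n)$ tends to $\Phi(\bar z)$. Now \eqref{e:lower} and the weak
lower semicontinuity of $\|\cdot\|_E$ give
$c\ge\Phi(\bar z)+\frac12\|\bar z\|_E^2$.
\end{proof}

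We can now prove both theorems.

\begin{proof}[Proof of Theorem~\ref{t:OM}]
The inequality $\limsup_{\delta\to0}I^\delta(z)\le I(z)$ is trivial for
$z\notin E$, and follows from \eqref{e:upper} and the continuity of $\Phi$
for $z\in E$. If $\liminf_{\delta\to0}I^\delta(z)<\infty$, choose radii
$\delta_n\to0$ that realise this lower limit and apply Lemma~\ref{l:compact}
with $z_n=z$. This gives $I(z)\le\liminf_{\delta\to0}I^\delta(z)$, an
inequality which is trivial in the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MAP}]
Since $m^\delta\le I^\delta(w)$ for every $w\in X$, Theorem~\ref{t:OM} gives
$\limsup_{\delta\to0}m^\delta\le\inf I<\infty$. By \eqref{e:ratio}, the
hypothesis on $z_n$ says that $I^{\delta_n}(z_n)-m^{\delta_n}\to0$. Thus
Lemma~\ref{l:compact} applies, and a subsequence of $(z_n)$ converges in $X$
to some $\bar z\in E$ with
\[
  \inf I\le I(\bar z)\le\liminf_{n\to\infty}m^{\delta_n}
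  \le\limsup_{n\to\infty}m^{\delta_n}\le\inf I .
\]
This proves i), and shows that $\bar z$ minimises $I$ and that
$m^{\delta_n}\to\min I$.

Points $z_n$ as in the hypothesis exist for every sequence $\delta_n\to0$, by
the definition of $S^\delta$. Hence $m^\delta\to\min I$ as $\delta\to0$.
Together with \eqref{e:ratio} and Theorem~\ref{t:OM}, this proves iii).

Finally, the first paragraph, applied to any convergent subsequence of
$(z_n)$, shows that its limit minimises $I$. That limit is a MAP estimator by
\eqref{e:main}, which proves ii).
\end{proof}

\begin{corollary}\label{c:MAP}
Under Assumption~\ref{a:Phi}, MAP estimators exist, and a point of $X$ is a
MAP estimator if and only if it lies in $E$ and minimises $I$.
\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{t:MAP} i) and ii). The right-hand side of
\eqref{e:main} equals $1$ exactly when $I(z)=\min I$, and this forces
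$z\in E$.
\end{proof}

\begin{remark}\label{r:modes}
The proofs apply unchanged to closed balls. They also give the remaining
equivalences in \cite[Theorem~1.1]{Lam23}. A \emph{weak mode} is a point $z$
in the support of $\mu$ with
$\limsup_{\delta\to0}J^\delta(w)/J^\delta(z)\le1$ for all $w\in X$. Taking
for $w$ a minimiser of $I$ and using Theorem~\ref{t:OM}, we see that $z$
minimises $I$. A \emph{generalised strong mode} is a point $z$ such that, for
every sequence $\delta_n\to0$, there are $z_n\to z$ with
$J^{\delta_n}(z_n)/S^{\delta_n}\to1$. Such a point minimises $I$ by
Theorem~\ref{t:MAP} ii). Conversely, a MAP estimator is a mode of both kinds
directly from Definition~\ref{d:MAP}.
\end{remark}

\section{Application to Lipschitz Potentials}\label{s:rate}

In this section we return to the regularity assumed in \cite{DLSV13}. It
holds, for example, for the inverse problem $y=G(u)+\zeta$ with
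$\zeta\sim\mathcal N(0,\Sigma)$ in $\R^K$ and $\Sigma$ positive definite,
provided $G\colon X\to\R^K$ is Lipschitz on bounded sets; the potential is
then $\Phi(u)=\frac12|\Sigma^{-1/2}(y-G(u))|^2$. Because Lemma~\ref{l:ball}
holds at each fixed radius, it quantifies the limit in
Definition~\ref{d:MAP}.

\begin{proposition}\label{p:rate}
Let Assumption~\ref{a:Phi} hold, let $\Phi$ be Lipschitz on bounded sets, and
let $z^*$ minimise $I$. Then there is a constant $L$ such that
\[
  \e^{-L\delta}\le J^\delta(z^*)/S^\delta\le1
  \qquad\text{for all }0<\delta\le1 .
\]
\end{proposition}

\begin{proof}
Let $L_1$ be a Lipschitz constant for $\Phi$ on $B^1(z^*)$. By
\eqref{e:upper}, $I^\delta(z^*)\le I(z^*)+L_1\delta$. Consider any $z$ with
$I^\delta(z)\le I^\delta(z^*)$, and let $b$ be the barycentre of
$B^\delta(z)$. By \eqref{e:coercive}, $\|b\|_E^2\le4(I(z^*)+L_1+C)$. Thus $b$
and $B^\delta(z)$ lie in a bounded subset of $X$ that depends on neither $z$
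nor $\delta$. If $L_2$ is a Lipschitz constant for $\Phi$ on this set, then
\eqref{e:lower} gives
\[
  I^\delta(z)\ge I(b)-2L_2\delta\ge I(z^*)-2L_2\delta .
\]
Hence $I^\delta(z^*)-m^\delta\le(L_1+2L_2)\delta$, and the claim follows from
\eqref{e:ratio}.
\end{proof}

The order $\delta$ cannot be improved. Take $X=\R$, $\mu_0=\mathcal N(0,1)$
and $\Phi(u)=\operatorname{dist}(u,[0,1])-\frac12\min\{u^2,4\}$. The
minimisers of $I$ form the interval $[0,1]$, and for $\delta\le\frac12$ we
have
\[
  \frac{J^\delta(0)}{S^\delta}=\frac{\delta+1-\e^{-\delta}}{2\delta}
  =1-\frac\delta4+O(\delta^2).
\]

\end{document}
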